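\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}

\begin{document}
\begin{frontmatter}
\title{Exact Standing and Moving Intrinsic Localized Modes of the Classical Discrete Anisotropic Heisenberg Ferromagnetic Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed-form, exponentially localized modes of the classical nearest-neighbor Heisenberg chain with exchange and onsite anisotropy. They solve the equation of motion at every site for nonzero transverse exchange. In the uniaxial chain, precessing modes that travel without radiation exist in an explicit open region of the anisotropy parameters, and they come to rest on two of its boundary lines. On one of these lines a sum-of-squares identity shows that the standing modes are precisely the energy minimizers at their magnetization. They have no Peierls--Nabarro barrier, and they are spectrally and orbitally stable. We also obtain moving modes for fully anisotropic exchange in a transverse field, and elliptic function modes on finite rings.
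\end{abstract}
\end{frontmatter}

\section{Introduction}

Intrinsic localized modes (ILMs), or discrete breathers, are oscillations of a perfect lattice that are confined by its nonlinearity \cite{ST,FG}. They have been observed in magnets \cite{Sato}. For classical ferromagnetic lattices their existence was proved at weak transverse exchange by Zolotaryuk, Flach and Fleurov \cite{ZFF}, and at weak isotropic exchange by Speight and Sutcliffe \cite{SS}; see also \cite{Noble}. Ref.~\cite{SS} also proves linear stability of nonresonant one-site modes at small coupling, and treats larger couplings numerically. These methods give no formula for the mode.

Closed-form localized solutions are well known for the continuum Landau--Lifshitz equation \cite{KIK} and for the integrable Ishimori chain \cite{Ishimori}, whose interaction is logarithmic. For the Heisenberg chain itself the known explicit solutions include extended waves, domain walls and a static domain \cite{Gochev,GZ,RT,LS}. In the isotropic chain, stationary precessing solitons have been obtained in implicit form, and long-lived moving ones numerically \cite{SSL,MBHM}.

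The work closest to ours is that of Lakshmanan, Subash and Saxena \cite{LSS}, who sought explicit ILMs of the anisotropic chain. They gave elliptic function solutions in which one, two or three spins move and all others are at rest. The construction was later extended to damped and driven chains \cite{LS18}. However, the resting spins next to the excited block feel a torque unless the transverse exchange vanishes (Sec.~\ref{model}). An ILM of the fully coupled chain must have infinite tails.

Here we find such modes in closed form. To our knowledge they are the first explicit precessing or moving ILMs of the fully coupled chain. The moving modes exist for an open set of uniaxial Hamiltonians, with no relation imposed between the coupling constants. For one family of standing modes we prove spectral and nonlinear stability, with no assumption of weak coupling or small amplitude.

The paper is organized as follows. Section~\ref{model} introduces the model. Section~\ref{ilm} derives the solutions. Section~\ref{stability} proves a sharp energy bound and deduces stability. Section~\ref{semi} applies the Bohr--Sommerfeld rule, and Sec.~\ref{summary} collects the results and their limits.

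\section{The Anisotropic Spin Chain: Hamiltonian and Equation of Motion}
\label{model}

The spins $\vec S_n$, $n\in\mathbb Z$, are unit vectors with Hamiltonian
\begin{equation}
H=-\sum_n\left[AS_n^xS_{n+1}^x+BS_n^yS_{n+1}^y+CS_n^zS_{n+1}^z+D(S_n^z)^2+\HH\,\vec e\cdot\vec S_n\right].
\end{equation}
They evolve according to
\begin{equation}\label{eom}
\frac{d\vec S_n}{dt}=\vec S_n\times\vec h_n,\qquad \vec h_n=-\frac{\partial H}{\partial\vec S_n},
\end{equation}
with $\vec S_n\to\vec e$ as $|n|\to\infty$. We treat two geometries.
\begin{itemize}
\item[(I)] The uniaxial chain: $A=B=1$, $C=\Delta>0$, $\vec e=(0,0,1)$. We put $u_n=S_n^x+iS_n^y$ and $z_n=S_n^z$.
\item[(II)] The fully anisotropic chain with $\vec e=(1,0,0)$. We put $u_n=S_n^y+iS_n^z$ and $z_n=S_n^x$.
\end{itemize}
Geometry (II) is the one used in \cite{LSS}. For $\HH=0$, geometry (I) is also a case of that model. Our sign of $D$ follows the Hamiltonian of \cite{LSS}.

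Split $\vec h_n$ in the same way into a complex transverse part $h_n^\perp$ and a longitudinal part $h_n^\parallel$. Then (\ref{eom}) reads
\begin{equation}\label{ueq}
i\dot u_n=u_nh_n^\parallel-z_nh_n^\perp,\qquad \dot z_n={\rm Im}(\bar u_nh_n^\perp).
\end{equation}

Suppose that both transverse exchange constants are nonzero and that $u_n=u_{n+1}=0$ during a time interval. Then $h_n^\perp=h_{n+1}^\perp=0$, so $u_{n-1}=u_{n+2}=0$. By induction every spin is at rest along $\pm\vec e$. Hence no time-dependent solution equals $\vec e$ outside a finite set of sites. For example, in the one-spin configuration of \cite{LSS} the neighbors of the excited spin $\vec S_0$ feel the torque $(0,-CS_0^z,BS_0^y)$.

\section{Intrinsic Localized Modes: Closed-Form Solutions}
\label{ilm}

\subsection{Two-wall excitations}

Let $p>0$, and let $\varphi,q,v,\omega,x_0,\delta$ be real. Put
\[
\xi_n=p\left(n-\tfrac12-x_0-vt\right),\qquad \psi_n=qn-\omega t+\delta,\qquad a=e^{i\varphi/2}.
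\]
At a fixed site $n$ we abbreviate
\[
s_j=\sech\xi_{n+j},\quad \tau_j=\tanh\xi_{n+j},\quad \alpha_j=\coth jp,\quad \beta_j=\frac1{\sinh jp}.
\]
We look for a superposition of two opposite walls placed one lattice spacing apart:
\begin{equation}\label{ansatz}
u_n=\kappa e^{i\psi_n}(as_0+\bar as_1),\qquad z_n=\kappa(b+\tau_0-\tau_1),
\end{equation}
where
\begin{equation}\label{kappa}
b=\alpha_1+\beta_1\cos\varphi,\qquad \kappa=\frac1b=\frac{\sinh p}{\cosh p+\cos\varphi}.
\end{equation}
The profile $z_n$ is also that of the Ishimori soliton \cite{Ishimori,MBHM}, and it samples the profile of the easy-axis continuum soliton \cite{KIK}. The wave number, velocity and frequency must be found anew. Fitting a lattice equation to a chosen pulse is the inverse method of \cite{FZK}; here the form of the interaction is fixed in advance.

Since $\tau_1-\tau_0=s_0s_1\sinh p$ and $1-\tau_0\tau_1=s_0s_1\cosh p$, the spins have unit length:
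\[
|u_n|^2+z_n^2=\kappa^2\left[b^2+2s_0s_1(\cosh p+\cos\varphi-b\sinh p)\right]=1.
\]
They approach $\vec e$ like $e^{-|\xi_n|}$, and the total spin deviation is
\begin{equation}\label{M}
M=\sum_n(1-z_n)=2\kappa .
\end{equation}

In geometry (II) we take $q=\omega=\delta=0$ and write $\theta=\varphi/2$. In both geometries the local fields then have the form
\begin{align*}
h_n^\perp&=\kappa e^{i\psi_n}(Ps_{-1}+Qs_0+\bar Qs_1+\bar Ps_2),\\
h_n^\parallel&=\HH+\kappa\left[(3J+L)b+J(\tau_{-1}-\tau_2)+L(\tau_0-\tau_1)\right],
\end{align*}
with the following constants:
\[
\begin{array}{c|cccc}
&J&L&P&Q\\ \hline
{\rm (I)}&\Delta&2D-\Delta&e^{-iq}a&e^{-iq}\bar a\\
{\rm (II)}&A&-A&B\cos\theta+iC\sin\theta&B\cos\theta+i(2D-C)\sin\theta
\end{array}
\]
Let $\nu=pv/\kappa$ and $h=(\HH-\omega)/\kappa+(3J+L)b$, and let a prime denote $d/d\xi_n$. The first equation in (\ref{ueq}) becomes
\begin{align}
-i\nu(as_0'+\bar as_1')={}&(as_0+\bar as_1)\left[h+J(\tau_{-1}-\tau_2)+L(\tau_0-\tau_1)\right]\nonumber\\
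&-(b+\tau_0-\tau_1)(Ps_{-1}+Qs_0+\bar Qs_1+\bar Ps_2).\label{reduced}
\end{align}

Every product in (\ref{reduced}) is linearized by the addition formula
\begin{equation}\label{rule}
(\tau_j-\tau_l)s_l=s_l'+\alpha_{j-l}s_l-\beta_{j-l}s_j,\qquad j\ne l.
\end{equation}
Explicitly,
\begin{align*}
(\tau_{-1}-\tau_2)s_0&=-(\alpha_1+\alpha_2)s_0+\beta_1s_{-1}+\beta_2s_2,\\
(\tau_0-\tau_1)s_0&=-s_0'-\alpha_1s_0+\beta_1s_1,\\
(\tau_0-\tau_1)s_{-1}&=(\alpha_1-\alpha_2)s_{-1}-\beta_1s_0+\beta_2s_1.
\end{align*}
The other three products follow by the reflection $s_j\to s_{1-j}$, $s_j'\to-s_{1-j}'$, $\tau_j\to-\tau_{1-j}$.

Thus (\ref{reduced}) is a linear relation among $s_{-1},s_0,s_1,s_2,s_0',s_1'$. These functions are independent, as their poles show. Reflection combined with complex conjugation preserves (\ref{reduced}), so it suffices to match the coefficients of $s_0'$, $s_{-1}$ and $s_0$. With $\gamma=b+\alpha_1-\alpha_2$, the first two give
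\begin{align}
Q&=(L-i\nu)a,\label{c1}\\
\gamma P&=J(\beta_1a+\beta_2\bar a).\label{c2}
\end{align}
The coefficient of $s_0$ gives
\[
a\left[h-J(\alpha_1+\alpha_2)\right]
+\left[L(\beta_1\bar a-\alpha_1a)-\beta_1(Q\cos\varphi+\bar Q)\right]
+\left[\beta_1P-\beta_2\bar P\right]=0 .
\]
By (\ref{c1}) the second bracket is $-a(Lb+\nu\beta_1\sin\varphi)$. By (\ref{c2}) the third is $aJ(\beta_1^2-\beta_2^2)/\gamma$. All three terms are real multiples of $a$, so only one real condition remains:
\begin{equation}\label{c3}
\frac{\omega-\HH}{\kappa}=J\left[3b-\alpha_1-\alpha_2+\frac{\beta_1^2-\beta_2^2}{\gamma}\right]-\nu\beta_1\sin\varphi .
\end{equation}

The second equation in (\ref{ueq}) now follows. Indeed, $\dot{\vec S}_n-\vec S_n\times\vec h_n$ is orthogonal to $\vec S_n$ and has no transverse part. It therefore vanishes where $z_n\neq0$, and everywhere by analyticity in $\xi_n$. Hence \emph{(\ref{ansatz}) solves (\ref{eom}) for all $x_0$ if and only if (\ref{c1})--(\ref{c3}) hold.}

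It is convenient to write
\[
c=\cosh p,\qquad \rho=c+\cos\varphi,\qquad \Gamma=2c\rho+1.
\]
Then $\beta_1=2c\beta_2$, $\gamma=\Gamma\beta_2$ and $\alpha_1+\alpha_2=(4c^2-1)\beta_2$. Conditions (\ref{c2}) and (\ref{c3}) become
\begin{align}
\Gamma P&=J(2ca+\bar a),\label{d2}\\
\omega-\HH&=3J-\frac{J(4c^2-1)}{\Gamma}-\frac{\nu\sin\varphi}{\rho}.\label{d3}
\end{align}
We also note that $|2ca+\bar a|^2=2\Gamma-1$.

\subsection{Moving modes of the uniaxial chain}

In geometry (I), Eq.~(\ref{d2}) is equivalent to
\begin{equation}\label{polar}
2c+e^{i\varphi}=re^{iq},\qquad \Delta=\frac\Gamma r=\frac12\left(r+\frac1r\right),
\end{equation}
where $r\ge2c-1>1$. With $\chi=q+\varphi$, Eq.~(\ref{c1}) is equivalent to
\begin{equation}\label{chi}
2D-\Delta=\cos\chi,\qquad \nu=\sin\chi .
\end{equation}

These relations can be inverted. From (\ref{polar}) we have $r+e^{i\chi}=2\rho e^{iq}$ and $r^2-1=4c\rho$. From (\ref{chi}) we have $|r+e^{i\chi}|^2=4rD$. Therefore $\rho=\sqrt{rD}$ and
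\begin{equation}\label{inverse}
\cosh p=\frac{r^2-1}{4\sqrt{rD}},\qquad e^{iq}=\frac{r+e^{i\chi}}{2\sqrt{rD}},\qquad \varphi=\chi-q .
\end{equation}
Conversely, let $\Delta>1$ and $|2D-\Delta|\le1$ be given. They determine $r>1$ and $\pm\chi$, and the quantities (\ref{inverse}) satisfy $re^{iq}-e^{i\varphi}=2c$ by direct substitution. The only further requirement is $c>1$, which is $4D<r(\Delta^2-1)$.

Finally, in (\ref{d3}) we use $J/\Gamma=1/r$, $4c^2/r=(\Delta^2-1)/D$ and $\nu\sin\varphi/\rho=\sin^2\chi/(2D)$. This proves the following.

\begin{theorem}\label{moving}
In geometry (I) let $\HH$ be arbitrary, and suppose that
\begin{equation}\label{region}
\Delta>1,\qquad |2D-\Delta|\le1,\qquad 4D<r(\Delta^2-1),
\end{equation}
where $r=\Delta+\sqrt{\Delta^2-1}$. Let $\chi=\pm\arccos(2D-\Delta)$, and define $p>0$, $q$ and $\varphi$ by (\ref{inverse}). Then, for every $x_0$ and $\delta$,
\begin{align*}
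S_n^x+iS_n^y&=\kappa\,e^{i(qn-\omega t+\delta)}\left(e^{i\varphi/2}\sech\xi_n+e^{-i\varphi/2}\sech\xi_{n+1}\right),\\
S_n^z&=1+\kappa\left(\tanh\xi_n-\tanh\xi_{n+1}\right)
\end{align*}
is an exact solution of (\ref{eom}), with
\[
\kappa=\frac{\sinh p}{\sqrt{rD}},\qquad v=\frac{\kappa\sin\chi}{p},\qquad
\omega=\HH+2\Delta+2D-\sqrt{\Delta^2-1}-\frac{\Delta^2-1}{2D}.
\]
There are no other solutions of the form (\ref{ansatz}) with arbitrary $x_0$.
\end{theorem}

The region (\ref{region}) contains an interval of $D$ for every $\Delta>1$. For $\Delta>5/3$ its last inequality follows from the others. Throughout its interior $v\ne0$, so the mode crosses the lattice with constant shape and emits no spin waves.

For example, $\Delta=97/65$ and $D=36/65$ give $\cosh p=6/5$, $\varphi=\pi/2$, $e^{iq}=(12+5i)/13$, $pv=2\sqrt{11}/13$ and $\omega=\HH+122/65$.

\subsection{Standing modes}

The velocity vanishes for $\chi=0$ and $\chi=\pi$. These modes are simplest in the stereographic variable $w_n=u_n/(1+z_n)$.

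On the line $2D=\Delta+1$, $\Delta>5/3$, we obtain the even mode
\begin{equation}\label{even}
w_n=\frac{\sinh(p/2)}{\cosh p(n-x_0)}\,e^{i(\delta-\omega t)},
\end{equation}
with $\cosh p=(r-1)/2$ and $\omega=\HH+2\Delta+2-\sqrt{\Delta^2-1}$.

On the line $2D=\Delta-1$, $\Delta>1$, we obtain the odd mode
\begin{equation}\label{odd}
w_n=\frac{i\cosh(p/2)}{\sinh p(n-x_0)}\,e^{i(\delta-\omega t)},
\end{equation}
with $\cosh p=(r+1)/2$ and $\omega=\HH+2\Delta-2-\sqrt{\Delta^2-1}$. Here $w_n=\infty$ means $\vec S_n=-\vec e$.

On each line the width $1/p$ takes every positive value, and the center $x_0$ is arbitrary. Integer and half-integer $x_0$ in (\ref{even}) give analogs of the one-spin and two-spin excitations of \cite{LSS}, now with tails.

As an example that can be checked by hand, take $\Delta=25/7$, $D=16/7$ and $\HH=x_0=0$. Then $\omega=40/7$, and $(|u_n|,z_n)$ equals $(1,0)$, $(\frac35,\frac45)$, $(\frac{17}{145},\frac{144}{145})$ for $|n|=0,1,2$.

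\subsection{Fully anisotropic exchange in a transverse field}

In geometry (II) suppose that
\begin{equation}\label{xyz}
0<C<B<3C,\qquad C^2<A(B-C)-\tfrac14(B-C)^2<B^2 .
\end{equation}
We can then define $p>0$ and $\theta$, with $0<|\theta|<\pi/2$, by
\begin{equation}\label{xyzp}
\cosh p=\frac{B+C}{2(B-C)},\qquad B^2\cos^2\theta+C^2\sin^2\theta=A(B-C)-\tfrac14(B-C)^2 .
\end{equation}
The first relation gives $2ca+\bar a=2P/(B-C)$. The second, together with $|2ca+\bar a|^2=2\Gamma-1$, gives $\Gamma=2A/(B-C)$. Thus (\ref{d2}) holds.

The real and imaginary parts of (\ref{c1}) are $\nu\sin\theta=(A+B)\cos\theta$ and $\nu\cos\theta=(C-A-2D)\sin\theta$. They fix $v$ and $D$, and (\ref{d3}) fixes $\HH$. We obtain the following.

\begin{theorem}\label{full}
Assume (\ref{xyz}) and (\ref{xyzp}), let $\kappa=\sinh p/(\cosh p+\cos2\theta)$, and let
\[
2D=C-A-(A+B)\cot^2\theta,\qquad
\HH=\frac{2BC}{B-C}-3A+\frac{2(A+B)\cos^2\theta}{\cosh p+\cos2\theta}.
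\]
Then geometry (II) has the exact solution
\begin{align*}
S_n^x&=1+\kappa(\tanh\xi_n-\tanh\xi_{n+1}),\\
S_n^y&=\kappa\cos\theta\,(\sech\xi_n+\sech\xi_{n+1}),\\
S_n^z&=\kappa\sin\theta\,(\sech\xi_n-\sech\xi_{n+1}),
\end{align*}
which moves with velocity $v=(\kappa/p)(A+B)\cot\theta$.
\end{theorem}

Spin waves on the background have squared frequency
\[
(2A+\HH-2B\cos q)(2A+\HH-2D-2C\cos q).
\]
The relations above give $2A+\HH-2B=(c^2-1)(A-B)/(c\rho)$. If $A>B$, then $D<0$ and both factors are positive, so the background is linearly stable. An example is $(A,B,C,D,\HH)=(11,8,4,-13,-13/3)$, with $\cosh p=3/2$ and $\theta=\pi/4$.

\subsection{Finite rings and elliptic functions}

The even mode has a counterpart on a ring of $N\ge5$ spins. Let $0<k<1$ be the modulus, $K$ and $K'$ the complete elliptic integrals, and $Z$ the Jacobi zeta function. Take $p=2K/N$ and $\varphi=q=v=0$, and redefine
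\[
s_j=\dn\xi_{n+j},\quad \tau_j=Z(\xi_{n+j}),\quad \alpha_j=\alpha(jp),\quad \beta_j=\cs jp,
\]
where $\alpha(x)=Z(x)+\cs x\dn x$. We keep $b=\alpha_1+\beta_1$. The standard translation formulas \cite{BF} are
\[
\dn(x+iK')=-i\cs x,\qquad Z(x+iK')=\alpha(x)-\frac{i\pi}{2K}.
\]
Both $\cs x$ and $\alpha(x)$ are odd and equal $1/x+O(x)$ near zero.

It follows that the two sides of (\ref{rule}) have the same principal parts at $\xi_{n+l}=iK'$ and at $\xi_{n+j}=iK'$. Their difference is entire, has period $2K$, and changes sign under a shift by $2iK'$. Hence it vanishes, and (\ref{rule}) remains true. Identities of this type are studied in \cite{KLS}.

Similarly, $(s_0+s_1)^2+(b+\tau_0-\tau_1)^2$ is elliptic. At $\xi_n=iK'+\epsilon$ it equals
\[
-(\epsilon^{-1}+\beta_1)^2+(\epsilon^{-1}+\beta_1)^2+O(1).
\]
Its other possible pole is removed by reflection, so it is a positive constant. We call this constant $\kappa^{-2}$, in place of the value in (\ref{kappa}). The spins (\ref{ansatz}) then have unit length.

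The derivation of (\ref{c1})--(\ref{c3}) used only (\ref{rule}), the value of $b$ and unit length, so it still applies. Condition (\ref{c1}) is $2D=\Delta+1$, and (\ref{c2}) is
\begin{equation}\label{ring}
\Delta=\frac{2\alpha_1-\alpha_2+\beta_1}{\beta_1+\beta_2}.
\end{equation}
The right side is continuous in $k$, and $\beta_1,\beta_2>0$ because $2p<K$. At $k=0$ it equals $\Delta_N=1+2/[1+2\cos(2\pi/N)]$. As $k\to1$ we have $\beta_j\to0$ and $\alpha_j\to1-2j/N$ for $j=1,2$, so it tends to $+\infty$. The intermediate value theorem gives the following.

\begin{theorem}\label{ringthm}
Let $N\ge5$, $\Delta>\Delta_N$ and $2D=\Delta+1$. Then (\ref{ring}) has a root $k\in(0,1)$. For every $x_0$ and $\delta$, the ring of $N$ spins in geometry (I) has the exact solution
\[
u_n=\kappa e^{i(\delta-\omega t)}(\dn\xi_n+\dn\xi_{n+1}),\qquad z_n=\kappa\left[b+Z(\xi_n)-Z(\xi_{n+1})\right],
\]
where
\[
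\kappa^{-2}=4\dn^2\frac p2+\left[b-2Z\!\left(\frac p2\right)\right]^2,\qquad
\omega=\HH+\kappa\left[\Delta(3b-\alpha_1-\alpha_2)+\beta_1-\beta_2\right].
\]
\end{theorem}

\section{Linear and Nonlinear Stability}
\label{stability}

We return to the infinite uniaxial chain with $2D=\Delta+1$ and $\Delta>5/3$. Let $\MM$ be the set of configurations (\ref{even}), with all centers and phases. Distances are measured in $\ell^2$.

Put $m_n=1-z_n$, so that $M=\sum m_n=\frac12\sum|\vec S_n-\vec e\,|^2$. The energy above the background is
\begin{equation}\label{E}
E=(\HH+2\Delta+2D)M-\sum_n\left[{\rm Re}(\bar u_nu_{n+1})+\Delta m_nm_{n+1}+Dm_n^2\right].
\end{equation}
The right side of (\ref{eom}) is locally Lipschitz in $\ell^2$, and the flow conserves $M$ and $E$. Solutions with finite $M$ therefore exist for all time.

With $g=(r-1)/(r+1)$, the constants of the mode satisfy
\[
D=\frac1{1-g^2},\qquad \kappa=\tanh\frac p2,\qquad \kappa^2=2g-1,\qquad \tanh p=\frac\kappa g .
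\]
In particular $0<\kappa<g<1$.

\subsection{A sharp energy bound}

We write $E$ as a function of $M$ plus a sum of squares. This is in the spirit of the discrete Bogomol'nyi bound for kinks \cite{SW}, with $M$ in place of the topological charge. The cumulative variable used below has a continuum analog in one-dimensional variational problems \cite{BL}.

Take any configuration with $M<2$, and define
\[
\mu_n=\sum_{j\le n}m_j-\frac M2 .
\]
Then $|\mu_n|\le M/2<1$ and $|w_n|^2=m_n/(2-m_n)$. Set
\begin{align*}
X_n&=(1-\mu_n)w_n-(1+\mu_n)w_{n+1},\\
Y_n&=(g-\mu_n)m_n-(g+\mu_n)m_{n+1},\\
T_n&=\kappa^2-\mu_{n-1}\mu_n-gm_n,
\end{align*}
and
\begin{equation}\label{Lambda}
\Lambda=\sum_n\left[\frac{(2-m_n)(2-m_{n+1})|X_n|^2}{2(1-\mu_n^2)}+\frac{DY_n^2}{1-\mu_n^2}
+\frac{Dm_n(2+m_n)T_n^2}{(1-\mu_{n-1}^2)(1-\mu_n^2)}\right].
\end{equation}

\emph{Bond terms.} Write $m,m',\mu$ for $m_n,m_{n+1},\mu_n$, and let $\lambda=(1-\mu)/(1+\mu)$. Expanding $|X_n|^2$ gives
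\[
{\rm Re}(\bar u_nu_{n+1})+\frac{(2-m)(2-m')|X_n|^2}{2(1-\mu^2)}=\lambda m+\frac{m'}\lambda-\frac{1+\mu^2}{1-\mu^2}\,mm' .
\]
Since $2D=\Delta+1$, we have
\[
\Delta-\frac{1+\mu^2}{1-\mu^2}=\frac{2D(g^2-\mu^2)}{1-\mu^2}.
\]
So the product $mm'$ cancels when the $Y_n$ term is added. The first two summands of (\ref{E}) and the first two of (\ref{Lambda}) add up to
\[
\lambda m+\frac{m'}\lambda+D\,\frac{(g-\mu)^2m^2+(g+\mu)^2m'^2}{1-\mu^2}.
\]

\emph{Site terms.} Now put $x=\mu_n$ and $y=-\mu_{n-1}$, so that $m=m_n=x+y$. Put also $\sigma=xy$ and
\[
R=(1-x^2)(1-y^2)=(1+\sigma)^2-m^2 .
\]
Collect the terms that belong to site $n$ from its two bonds, and add the third summands of (\ref{E}) and (\ref{Lambda}). The result is
\[
\Phi_n=m\left[\frac{1-x}{1+x}+\frac{1-y}{1+y}\right]
+Dm^2\left[\frac{(g-x)^2}{1-x^2}+\frac{(g-y)^2}{1-y^2}+1\right]+\frac{Dm(2+m)T_n^2}{R}.
\]
Using $T_n=g(2-m)-(1-\sigma)$ and $1/D=1-g^2$, we have $\Phi_n=DmF/R$, where
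\begin{align*}
F={}&2(1-g^2)(1-\sigma)(1+\sigma-m)\\
&+m\left[g^2(2+2\sigma-m^2)-2gm(1-\sigma)+1-\sigma^2\right]\\
&+(2+m)\left[g(2-m)-(1-\sigma)\right]^2 .
\end{align*}
The coefficients of $1$, $g$ and $g^2$ in $F$ are $4(1-\sigma)$, $-8(1-\sigma)$ and $6+2\sigma^2-2m^2$. Hence $F=2g^2R+4(1-g)^2(1-\sigma)$.

We have $2Dg^2=\Delta-1$, $D(1-g)^2=1/r$, and
\[
\frac{m(1-\sigma)}R=\frac x{1-x^2}+\frac y{1-y^2}.
\]
It follows that
\[
\Phi_n=G(\mu_n)-G(\mu_{n-1}),\qquad G(\mu)=(\Delta-1)\mu+\frac{4\mu}{r(1-\mu^2)} .
\]
All the sums converge absolutely, and $\sum\Phi_n=2G(M/2)$. We arrive at the identity
\begin{equation}\label{identity}
E=\mathcal E(M)+\Lambda,\qquad \mathcal E(M)=(\HH+2\Delta+2)M-\frac{16M}{r(4-M^2)} .
\end{equation}

\emph{The case of equality.} Suppose that every summand of (\ref{Lambda}) vanishes and that some $m_n$ is positive. From $X_n=0$, all $w_n$ are nonzero and have a common phase. Thus $m_n>0$ and $T_n=0$ for all $n$.

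The sequence $\mu_n$ is bounded and strictly increasing, so $T_n=0$ forces its limits to be $\pm\kappa$. Write $\mu_n=\kappa\tanh\xi_{n+1}$. Then $T_n=0$ says $\tanh(\xi_{n+1}-\xi_n)=\kappa/g$, that is, $\xi_{n+1}-\xi_n=p$. The configuration therefore lies in $\MM$. This argument used only the properties $\mu_n-\mu_{n-1}=m_n$ and $\sup|\mu_n|<1$ of the sequence $\mu_n$.

Conversely, $T_n=0$ for all $n$ on $\MM$. This gives
\[
(g-\mu_n)m_n=(g+\mu_n)m_{n+1}=\kappa^2-\mu_n^2,
\]
and then $(1-\mu_n)^2|w_n|^2=(1+\mu_n)^2|w_{n+1}|^2=\kappa^2-\mu_n^2$. So $X_n=Y_n=0$. We have proved the following.

\begin{theorem}\label{bound}
Let $2D=\Delta+1$ and $\Delta>5/3$. Every configuration with $0<M<2$ satisfies $E\ge\mathcal E(M)$, with equality exactly on $\MM$. In particular, the modes (\ref{even}) are precisely the global minimizers of the energy at $M=2\tanh(p/2)$.
\end{theorem}

The minimum is attained for every real $x_0$, so the Peierls--Nabarro barrier at this magnetization is exactly zero. Barrier-free pulses are known in specially designed Schr\"odinger lattices \cite{Dmitriev}. Here they occur with ordinary bilinear exchange.

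\subsection{Linear stability}

In the frame rotating with frequency $\omega$, every point of $\MM$ is an equilibrium. Choose one with $w_n>0$. Let $\mathcal L$ be the linearization there in the variables $({\rm Re}\,w_n,{\rm Im}\,w_n)$.

The linearization at $w=0$ is bounded and skew-adjoint. The operator $\mathcal L$ differs from it by a banded operator with decaying coefficients, which is compact. By the analytic Fredholm theorem, any spectrum of $\mathcal L$ off the imaginary axis consists of eigenvalues.

By (\ref{identity}), $\Lambda$ is conserved and has a minimum at the equilibrium. Its Hessian $\Lambda''$ is therefore a nonnegative quadratic form conserved by $e^{t\mathcal L}$. Suppose $\mathcal Lf=\zeta f$ with $f\ne0$ and ${\rm Re}\,\zeta\ne0$. The flow multiplies $\Lambda''({\rm Re}f)+\Lambda''({\rm Im}f)$ by $e^{2t\,{\rm Re}\,\zeta}$. So ${\rm Re}f$ and ${\rm Im}f$ are null vectors of $\Lambda''$.

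Along a null vector the first variations of all $T_n$ and $X_n$ vanish. In particular,
\begin{align*}
(g+\mu_{n-1})\,\delta\mu_n&=(g-\mu_n)\,\delta\mu_{n-1},\\
(1+\mu_n)\,{\rm Im}\,\delta w_{n+1}&=(1-\mu_n)\,{\rm Im}\,\delta w_n .
\end{align*}
All coefficients here are nonzero, and $\delta\mu$ determines ${\rm Re}\,\delta w$. The null space thus has dimension at most two, so it is the tangent plane of $\MM$. On that plane $\mathcal L=0$, which contradicts $\zeta\ne0$. Hence the spectrum of $\mathcal L$ is purely imaginary.

\subsection{Nonlinear stability}

We use the compactness argument of Cazenave and Lions \cite{CL}. Consider a sequence of configurations with $M\to2\kappa$ and $\Lambda\to0$. We claim that their distance to $\MM$ tends to zero.

First, $\sup_nm_n$ stays away from zero. Otherwise, along a subsequence, $T_n=\kappa^2-\mu_n^2+o(1)$ uniformly in $n$. By convergence of Riemann sums,
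\[
\Lambda\ge\sum_nm_nT_n^2\longrightarrow\int_{-\kappa}^{\kappa}(\kappa^2-\mu^2)^2\,d\mu>0,
\]
which is a contradiction.

Translate each configuration so that $m_0$ stays away from zero. From any subsequence, extract a further one along which every $\vec S_n$ and every $\mu_n$ converges. In the limit $m_0>0$, $|\mu_n|\le\kappa$, and every summand of (\ref{Lambda}) vanishes. By the argument for the case of equality, the limit lies in $\MM$, and so it has $M=2\kappa$. Pointwise convergence together with convergence of the norms implies convergence in $\ell^2$. This proves the claim.

Since $M$ and $\Lambda$ are conserved and are uniformly continuous near $\MM$, the claim gives orbital stability.

The same argument allows a small change of the couplings to $(\Delta',D')$. The new flow conserves $M$ and its own energy $E'$, and
\[
|E'-E|\le2M\left(|\Delta'-\Delta|+|D'-D|\right).
\]
Along that flow, $\Lambda(t)\le\Lambda(0)+4M(|\Delta'-\Delta|+|D'-D|)$. We obtain the following.

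\begin{theorem}\label{stable}
Let $2D=\Delta+1$ and $\Delta>5/3$.

(a) For every center $x_0$, the linearization about (\ref{even}) in the rotating frame has purely imaginary spectrum. For $\omega\ne0$, all Floquet multipliers therefore lie on the unit circle.

(b) For every $\epsilon>0$ there is $\eta>0$ with the following property. Suppose $|\Delta'-\Delta|+|D'-D|<\eta$. Then every solution of the uniaxial chain with couplings $(\Delta',D')$ that starts within distance $\eta$ of $\MM$ stays within distance $\epsilon$ of $\MM$ for all $t\in\mathbb R$.
\end{theorem}

At fixed $\Delta>5/3$, the modes of Theorem~\ref{moving} approach $\MM$ as $\chi\to0$. Part (b) therefore shows that small perturbations of the modes with small $|\chi|$ remain localized for all time. It does not show that they keep their velocity.

\section{Semiclassical Quantization}
\label{semi}

For spins of length $\hbar S$, the variables $\hbar Sm_n$ and $-\arg u_n$ are canonically conjugate. By (\ref{M}), the action of a standing mode over one turn is $4\pi\hbar S\kappa$. The leading-order Bohr--Sommerfeld rule then gives $\kappa=\ell/(2S)$, where the integer $\ell$ counts spin deviations.

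For the even mode, $1\le\ell<2S$. The anisotropy at which the level $\ell$ corresponds to (\ref{even}), and its energy from (\ref{identity}), are
\[
r=\frac{12S^2+\ell^2}{4S^2-\ell^2},\qquad
E_\ell=\frac\ell S\left[\HH+2\Delta+2-\frac{16S^2}{12S^2+\ell^2}\right].
\]
These formulas are semiclassical. We make no claim about the exact quantum spectrum.

\section{Summary and Conclusions}
\label{summary}

Two opposite walls one lattice spacing apart give exact ILMs of the anisotropic Heisenberg chain with nonzero transverse exchange. In the uniaxial chain they move throughout the interior of the region (\ref{region}) and stand still on the lines $2D=\Delta\pm1$. The same calculation gives moving modes of the fully anisotropic chain in a transverse field, and elliptic modes on rings. On the line $2D=\Delta+1$, $\Delta>5/3$, the standing modes are the exact ground states at their magnetization. They are free of pinning, and they are spectrally and orbitally stable at every width.

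The results have three limits. For given couplings, Theorem~\ref{moving} yields one amplitude and one speed. Theorem~\ref{full} covers an open set of exchange constants but requires particular values of $D$ and $\HH$. Stability remains open for the odd modes, the ring modes and the fully anisotropic modes, and for moving modes beyond the consequence of Theorem~\ref{stable} stated above.

\end{document}
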